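\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}

\title{On T-perfect Graphs without Long Odd Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Forbidden structures for t-perfection are known only in special graph classes, among them claw-free, $P_5$-free, and fork-free graphs. We show that long odd holes are the only source of infinite families of obstructions: for every $\ell$, finitely many forbidden induced subgraphs characterize t-perfection among graphs with no odd hole longer than $\ell$. This gives a finite characterization and a polynomial-time recognition algorithm for $P_k$-free t-perfect graphs, for every $k$. More generally, every sufficiently large minimal h-imperfect graph contains a large clique or a long odd hole. The proof combines polyhedral arguments with Ramsey theory and does not use the strong perfect graph theorem.
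\end{abstract}

\section{Introduction}\label{sec:intro}

Perfect graphs have two very different descriptions. They are the graphs whose independent set polytope is cut out by nonnegativity and clique constraints~\cite{Lovasz,Chvatal}. By the strong perfect graph theorem~\cite{CRST}, they are also the graphs that contain neither an odd hole nor the complement of one. In 1975, Chv\'atal~\cite{Chvatal} proposed to study the graphs whose independent set polytope is cut out by the bounds $0\le z\le 1$ and the edge and odd-cycle constraints. They are now called \emph{t-perfect}, and a central problem about them is to find a description of the second kind.

This problem has been approached one class at a time. Forbidden structures are known for claw-free graphs~\cite{BruhnStein}, near-bipartite graphs~\cite{Shepherd}, $P_5$-free graphs~\cite{BruhnFuchs}, and fork-free graphs~\cite{CaoWang}. Gerards and Shepherd~\cite{GS} determined the graphs all of whose subgraphs are t-perfect. Cao and Wang~\cite{CaoWang} asked about $P_6$-free graphs. It is not clear in advance that the list should stay finite as the forbidden path grows: three-colorability has finitely many minimal obstructions among $P_6$-free graphs, but infinitely many among $P_7$-free graphs~\cite{CGSZ}. On the other hand, the familiar infinite families of t-imperfect graphs, such as odd wheels, even M\"obius ladders, and subdivisions of $K_4$, all contain long odd holes. Our main result is that this cannot be avoided.

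\begin{theorem}\label{thm:main}
  For every $\ell\ge 3$ there is a finite set $\mathcal{F}_\ell$ of graphs such that a graph with no odd hole longer than $\ell$ is t-perfect if and only if it is $\mathcal{F}_\ell$-free.
\end{theorem}

We prove more. A graph is \emph{h-perfect} if its independent set polytope is cut out by nonnegativity, clique, and odd-cycle constraints~\cite{SU}. Perfect graphs are h-perfect, and the t-perfect graphs are precisely the $K_4$-free h-perfect graphs. An \emph{obstruction} is a graph that is not h-perfect although all its proper induced subgraphs are.

\begin{theorem}\label{thm:h}
  For every $\ell\ge3$, only finitely many obstructions have neither a clique nor an odd hole on more than $\ell$ vertices.
\end{theorem}

The case $\ell=3$ follows from Tucker's theorem on $K_4$-free perfect graphs~\cite{Tucker}. Theorem~\ref{thm:h} also contains a weak form of the strong perfect graph theorem: for each clique number, all but finitely many minimal imperfect graphs are odd holes. Our proof uses neither of these theorems.

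We start from a fractional vertex $x$ of the relaxation of a large obstruction. Within a suitable face, $x$ is a simple vertex, and its neighbors are independent sets. If some of these neighbors together leave slack in every constraint that is not tight at $x$, then we can move from $x$ past their average, and this forces another independent set to exist. We apply this principle first to random neighbors and then to neighbors selected by Ramsey's theorem. The outcome is a long sequence of groups of neighbors that looks piecewise constant to every constraint. One last application along this sequence gives a contradiction.

The counting in Section~\ref{sec:structure} adapts Lehman's argument for minimally nonideal matrices~\cite{Lehman}, which uses the double counting of de Bruijn and Erd\H{o}s~\cite{dBE}. Its conclusions parallel those of Padberg~\cite{Padberg} for minimal imperfect graphs. Shepherd~\cite{Shepherd} earlier applied Lehman's theorems to independent set polytopes. In Section~\ref{sec:finite} we borrow the substitution argument of Alon, Pach, and Solymosi~\cite{APS}, and we use a Ramsey theorem for trees~\cite{Milliken,BP}.

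Polynomial-time recognition of t-perfection was known for claw-free~\cite{BruhnSchaudt}, $P_5$-free~\cite{BruhnFuchs}, and fork-free graphs~\cite{CaoWang}. Theorem~\ref{thm:main} has the following two consequences.

\begin{theorem}\label{thm:recognize}
  For every fixed $\ell$, t-perfection can be decided in polynomial time on graphs with no odd hole longer than $\ell$, and in particular on $P_\ell$-free graphs.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
  Let $H$ be a graph. Finitely many forbidden induced subgraphs characterize t-perfection among $H$-free graphs if and only if every component of $H$ is a path.
\end{theorem}

Our bound on the order of the graphs in $\mathcal{F}_\ell$ is computable but enormous, and we do not obtain an explicit list, even for $P_6$-free graphs. We would like to know whether the order is polynomial in $\ell$. We also leave open whether every t-perfect graph is strongly t-perfect, and whether every t-perfect graph is four-colorable; see~\cite{NW} for recent work on the latter.

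\section{Obstructions with no large clique or long odd hole}\label{sec:structure}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and \emph{$\mathcal{F}$-free} if it is $H$-free for all $H\in\mathcal{F}$. The path on $k$ vertices is $P_k$. An \emph{odd hole} is an induced cycle of odd length at least five. We identify a vertex set with its characteristic vector. For $G=(V,E)$, let $P(G)$ be the set of $z\in\mathbb{R}^V$ satisfying
\[
  \begin{aligned}
    z_v&\ge0 &&\text{for every vertex } v,\\
    z(K)&\le1 &&\text{for every nonempty clique } K,\\
    z(V(C))&\le(|V(C)|-1)/2 &&\text{for every odd hole } C.
  \end{aligned}
\]
These \emph{constraints} imply the inequalities of all odd cycles. Thus $G$ is h-perfect if and only if $P(G)$ is integral, a property inherited by induced subgraphs.

The \emph{slack} of a constraint $K$ is an affine function, denoted by $s_K$. On an independent set it is a nonnegative integer, and it is zero or one unless $K$ is an odd hole. For an edge $e=uv$ we have $s_e(z)=1-z_u-z_v$, and for an odd hole $C$ we have
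\begin{equation}\label{eq:hole}
  \sum_{e\in E(C)}s_e=1+2s_C .
\end{equation}
In the same way, the odd-cycle inequalities say that, at every point of $P(G)$,
\begin{equation}\label{eq:walk}
  \text{the slacks of the edges of an odd closed walk sum to at least one.}
\end{equation}

In this section and the next, we fix $\ell\ge3$ and an obstruction $G=(V,E)$ on $n$ vertices whose cliques and odd holes have at most $\ell$ vertices. Note that $G$ is connected. Among the fractional vertices of $P(G)$, we choose $x$ so that the set of edges $e$ with $s_e(x)=0$ is inclusion-wise maximal. We call these edges \emph{tight} and the others \emph{loose}. No coordinate $x_v$ is zero, because $P(G-v)$ is integral. Hence $0<x_v<1$ for all $v$.

A \emph{cell} is a component of the spanning subgraph formed by the tight edges. Let $N$ be the number of cells. Every cell is bipartite by~\eqref{eq:walk}. Define
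\[
  \A=\{z\in\mathbb{R}^V: s_e(z)=0\text{ for every tight edge }e\},\qquad Q=P(G)\cap\A .
\]
On the two sides of a cell, a point of $\A$ takes values $t$ and $1-t$. Thus $\A$ has dimension $N$, with one coordinate for each cell. A loose edge $uv$ joins different cells. Indeed, its ends cannot be on opposite sides of a cell, and if they were on the same side, then~\eqref{eq:walk} would give $x_u=0$. Every fractional vertex of the face $Q$ has the same tight edges as $x$, so \emph{everything we prove about $x$ also holds for every other fractional vertex of $Q$}.

A \emph{row} is an odd hole or a clique of at least three vertices that has slack zero at $x$. The \emph{marks} of a row $C$ are the following affine functions: the coordinates $z_v$, $v\in C$, if $C$ is a clique, and the slacks of the loose edges of $C$ if $C$ is a hole. Marks are nonnegative on $P(G)$, positive at $x$, and zero or one on independent sets. On $\A$, the slack $s_C$ vanishes exactly when the marks sum to one. Let $r(C)$ be the number of marks of $C$.

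\begin{proposition}\label{prop:row}
  Let $C$ be a row and $U$ the union of the cells that it meets.
  \begin{enumerate}[i)]
  \item The row $C$ meets exactly $r(C)$ cells, each in a path of tight edges (possibly a single vertex). As a function on $\A$, the slack $s_C$ depends on at least three cells.
  \item The marks of $C$ are affine coordinates on the projection of $\A$ to $\mathbb{R}^U$. The $r(C)$ points at which one mark is one and the others are zero are independent sets of $G[U]$. We call them the \emph{states} of $C$.
  \item $U\ne V$.
  \item If $C'$ is an odd hole or a clique of at least three vertices in $G[U]$, then, on $\A$, the slack $s_{C'}$ is a positive multiple of $s_C$ plus a nonnegative combination of the marks of $C$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) If $C$ is a clique, then all its edges are loose because $x>0$, and the assertion follows. Let $C$ be a hole. By~\eqref{eq:hole}, its edges have total slack one at $x$. Deleting the loose edges leaves $r(C)$ paths. Suppose that two of them lie in the same cell, and join them by a walk of tight edges. With the two arcs of $C$, this walk forms two closed walks of total slack less than one. One of them is odd, contradicting~\eqref{eq:walk}. The slack $s_C$ depends on precisely those cells whose path has an odd number of vertices, and there is an odd number of such paths. If there were only one, with an end $u$, then $s_C(x)=-x_u\ne0$.

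  (ii) The marks determine a point of $\A$ on $V(C)$, since the slacks of the edges of an odd cycle determine the values on it. They thus determine it on $U$, and they are coordinates by (i). A state is a $0/1$ vector on $V(C)$, hence on $U$. It remains to show that a loose edge $e=uu'$ of $G[U]$ has nonnegative slack at every state.

  Suppose that $C$ is a clique, and let $v,v'$ be its vertices in the cells of $u,u'$. If $u$ is on the side of $v$ and $u'$ is on the side of $v'$, then $s_e=s_{vv'}$ on $\A$, as desired. If both are on the opposite sides, then $s_e(x)=-s_{vv'}(x)<0$, which is impossible. If only $u$, say, is on the opposite side, then $e$, $vv'$, and tight edges form an odd closed walk of total slack $1-2x_{v'}<1$, also impossible.

  Suppose that $C$ is a hole. Extend its two arcs between the cells of $u$ and $u'$ by tight edges to two walks from $u$ to $u'$. One of them, $R$, is odd, the other, $R'$, is even, and their total slacks at $x$ sum to one. By~\eqref{eq:walk} for $R'+e$, the slack $s_e(x)$ is at least the total slack of $R$. But $s_e$ is identically the alternating sum of the slacks along $R$. Hence the edges with a minus sign are tight, and on $\A$ the slack $s_e$ is a sum of marks.

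  (iii) The restriction of $x$ to $U$ is a convex combination of the states, while $x$ is not a convex combination of independent sets.

  (iv) For each mark $f$, let $m_f\ge0$ be the value of $s_{C'}$ at the state where $f=1$. On $\A$, the function $s_{C'}-\sum_f m_f f$ vanishes wherever $s_C$ does, so it equals $\beta s_C$ for some $\beta$. At the all-$\frac12$ vector, which is in $\A$, the marks are nonnegative and both $s_C$ and $s_{C'}$ are negative. Thus $\beta>0$.
\end{proof}

Since $x$ is a vertex, there are $N$ rows $C_1,\dots,C_N$ whose slacks $s_1,\dots,s_N$ are affine coordinates on $\A$, with origin $x$. We call such a list a \emph{basis}. For a cell $X$, let $I(X)$ be the set of indices of the basis rows that meet $X$.

\begin{proposition}\label{prop:count}
  The following hold for every basis.
  \begin{enumerate}[i)]
  \item Every cell $X$ is missed by some basis row, and $|I(X)|=r(C_i)$ whenever $i\notin I(X)$.
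  \item Every vertex lies on a basis row. In particular, $n\le\ell N$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For a nonempty subset $Y$ of a cell $X$, let $\A_Y\subseteq\mathbb{R}^{V\setminus Y}$ be the affine space on which all tight edges and basis rows disjoint from $Y$ have slack zero. Since $G-Y$ is h-perfect, the restriction of $x$ is a convex combination of independent sets, all in $\A_Y$. If $C_i$ misses $X$, then each of them restricts to a state of $C_i$. Every state occurs, because the marks are positive at $x$. Therefore,
  \begin{equation}\label{eq:dim}
    \dim\A_Y\ge r(C_i)-1\qquad\text{for all } i\notin I(X).
  \end{equation}

  (i) The space $\A_X$ is defined by $N-|I(X)|$ independent equations in $N-1$ cell coordinates, so it has dimension $|I(X)|-1$. By~\eqref{eq:dim}, $|I(X)|\ge r(C_i)$ for $i\notin I(X)$. Every row misses a cell by Proposition~\ref{prop:row}(iii). Summing over all pairs $(X,i)$ with $i\notin I(X)$, we obtain
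  \[
    N=\sum_{(X,i)}\frac1{N-r(C_i)}\le\sum_{(X,i)}\frac1{N-|I(X)|}.
  \]
  The last sum counts the cells missed by some basis row. So all cells are counted, and equality holds in every term.

  (ii) By (i), every cell $X$ has $|I(X)|\ge3$. We may assume that $X$ has at least two vertices. If $v$ is not a cut vertex of the cell $X$, then $\dim\A_{\{v\}}$ is the number of basis rows through $v$. By~\eqref{eq:dim} and (i), this number is at least $|I(X)|-1$. Hence any two such vertices lie on a common basis row. A cut vertex of $X$ separates two vertices that are not cut vertices, and it lies on their common row by Proposition~\ref{prop:row}(i).
\end{proof}

From now on we assume that $n$, and hence $N$, is sufficiently large in terms of $\ell$. Then any two basis rows miss a common cell. By Proposition~\ref{prop:count}(i), there is an integer $r$ with $3\le r\le\ell$ such that every basis row meets $r$ cells and every cell is met by $r$ basis rows. The space $\A_X$ has dimension $r-1$, and we found in it an independent set for each state of a basis row missing $X$. This gives the following property.
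\begin{itemize}
\item[($\star$)] For every cell $X$, the space $\A_X$ contains exactly $r$ independent sets of $G-X$. The marks of any basis row missing $X$ are, in some order, the barycentric coordinates on $\A_X$ with respect to these sets.
\end{itemize}

\begin{proposition}\label{prop:simple}
  Let $C_1,\dots,C_N$ be a basis.
  \begin{enumerate}[i)]
  \item For each $j$ there is an independent set $S_j\in Q$ with $s_j(S_j)>0$ and $s_i(S_j)=0$ for all $i\ne j$.
  \item Every mark of a basis row has value $1/r$ at $x$. In particular, $rx$ is integral.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Any row $C$ can replace some $C_j$ in the basis. In both bases every cell is met by $r$ rows, so $C$ and $C_j$ meet the same cells. Evaluating Proposition~\ref{prop:row}(iv) at $x$ shows that $s_C$ is a positive multiple of $s_j$ on $\A$. Thus, near $x$, the polytope $Q$ coincides with the cone $s_1,\dots,s_N\ge0$. Let $S_j$ be the other end of the edge of $Q$ along which only $s_j$ increases. Suppose that $S_j$ is fractional. Then the rows $C_i$, $i\ne j$, extend to a basis at $S_j$ by some $C'$, which again meets the same cells as $C_j$. Proposition~\ref{prop:row}(iv) gives $s_{C'}(S_j)>0$, a contradiction.

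  (ii) Let $C$ be a basis row, and let $\theta$ be the value at $x$ of one of its marks. Since $N$ is large, there is a basis row $C'$ such that no basis row meets both a cell of $C$ and a cell of $C'$. Let $g$ be the sum of the marks of $C$ that have value $\theta$ at $x$, and define $g'$ in the same way for $C'$. By ($\star$), $g=g'$ on $\A_X$ for every cell $X$ missed by both rows.

  Every other basis row $C_j$ meets such a cell $X$. Indeed, it avoids the cells of one of $C$ and $C'$, and it is not contained in the cells of the other, by Proposition~\ref{prop:row}(iv) and the independence of the slacks. The restrictions of $S_j$ and $x$ lie in $\A_X$. Thus $g-g'$ vanishes at $x$ and at all these $S_j$, and so $g-\beta s_C=g'-\beta's_{C'}$ on $\A$ for some $\beta,\beta'$. The two sides depend on disjoint sets of cells, so they are constant. Consequently, $g(x)=g(S_j)$ whenever $C_j\neq C$. This is a positive integer, so $g$ includes all the marks of $C$, and $\theta=1/r$. On the cells of $C$, the point $x$ is thus the average of the $r$ states.
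\end{proof}

We fix a basis and the sets $S_j$. Every $z\in Q$ has the unique expression
\[
  z=x+\sum_j\lambda_j(S_j-x),\qquad \lambda_j=s_j(z)/s_j(S_j)\ge0 .
\]
A set $J\subseteq[N]$ is a \emph{transversal} if for every constraint $K$ with $s_K(x)>0$ there is $j\in J$ with $s_K(S_j)>0$. The next lemma is our source of independent sets.

\begin{lemma}\label{lem:transversal}
  Let $J$ be a transversal that contains no set $I(X)$. Then there is an independent set $T=x+\sum_{j\in J}\lambda_j(S_j-x)$ with $\sum_j\lambda_j>1$, in which at most $2\ell^2$ coefficients are nonzero and each of them is a ratio of two integers in $[\ell]$.
\end{lemma}
\begin{proof}
  We may assume that $J$ is a minimal transversal. Let $\bar S$ be the average of the $S_j$, $j\in J$. For small $\varepsilon>0$, the point $x+(1+\varepsilon)(\bar S-x)$ satisfies every constraint. Hence the face of $Q$ on which $s_i=0$ for all $i\notin J$ has a vertex $T$ with $\Lambda=\sum_j\lambda_j>1$.

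  Suppose that $T$ is fractional. The rows $C_i$, $i\notin J$, extend to a basis at $T$. By Proposition~\ref{prop:simple}(ii), their marks equal $1/r$ at both $T$ and $x$. Every cell is met by one of these rows, so $T=x$, a contradiction. Thus $T$ is an independent set, and each nonzero $\lambda_j$ is a ratio of two integers in $[\ell]$.

  By minimality, for each $j\in J$ there is a constraint $K$ with $s_K(x)>0$ and $s_K(S_i)=0$ for all $i\in J\setminus\{j\}$. Then
  \[
    0\le s_K(T)=\lambda_js_K(S_j)-(\Lambda-1)s_K(x).
  \]
  Since $s_K(S_j)\le\ell$ and $s_K(x)\ge1/r\ge1/\ell$, we get $\lambda_j\ge(\Lambda-1)/\ell^2$. In particular $\lambda_j$ is nonzero, so $\lambda_j\ge1/\ell$. If $\Lambda\le2$, then $|J|\le2\ell$. Otherwise, $|J|\le\ell^2\Lambda/(\Lambda-1)\le2\ell^2$.
\end{proof}

For $j\in I(X)$, the restriction of $S_j$ to $V\setminus X$ is one of the $r$ sets in ($\star$). We call the cell $X$ \emph{good} if these $r$ restrictions are distinct.

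\begin{proposition}\label{prop:good}
  At least $N/\ell$ cells are good.
\end{proposition}
\begin{proof}
  If $S_j$ and $S_{j'}$ differ only on $X$, then no $s_i$ with $i\ne j,j'$ depends on $X$. Count the pairs $(i,X)$ such that $s_i$ depends on $X$. There are at least $3N$ by Proposition~\ref{prop:row}(i). A good cell is in at most $\ell$ of them, and any other cell in at most two.
\end{proof}

\section{Finiteness}\label{sec:finite}

By Propositions~\ref{prop:count} and~\ref{prop:good}, we can greedily choose $\Omega(n)$ good cells, none met by $C_1$, such that basis rows meeting different chosen cells never meet a common cell. (Hidden constants depend only on $\ell$.) We call the chosen cells \emph{sites}. Note that a basis row meets at most one site.

We number the marks of $C_1$ by $1,\dots,r$, and call these numbers \emph{letters}. For a site $w$ and a letter $a$, let $S(w,a)$ be the unique set $S_j$, $j\in I(w)$, on which the $a$th mark of $C_1$ is one. We identify the pair $(w,a)$ with the index $j$. By ($\star$) and Proposition~\ref{prop:simple}(ii),
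\begin{equation}\label{eq:average}
  x=\frac1r\sum_{a=1}^rS(w,a)\qquad\text{outside the cell } w.
\end{equation}
If a basis row $C$ misses $w$, then each mark $f$ of $C$ is one on exactly one set $S(w,a)$. We call this $a$ the \emph{letter of $f$ at $w$}. Different marks of $C$ have different letters at $w$, and these letters determine the sets $S(w,a)$ on $V(C)$.

A set $Y$ of sites is \emph{quiet} for a constraint $K$ if no site in $Y$ contains a vertex of $K$ and, for each letter $a$, the sets $S(w,a)$, $w\in Y$, agree on the vertices of $K$. We then write $s_K(Y,a)$ for their common slack. By~\eqref{eq:average},
\begin{equation}\label{eq:quiet}
  \sum_{a=1}^rs_K(Y,a)=r\,s_K(x).
\end{equation}
A sequence of distinct sites is \emph{$\gamma$-tame} if, for every constraint $K$, it can be cut into at most $\gamma$ intervals, each of which is a single site or is quiet for $K$. This property passes to subsequences. The section is organized around two lemmas.

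\begin{lemma}\label{lem:exists}
  There is $\gamma=\gamma(\ell)$ such that, for every $M$, if $n$ is sufficiently large in terms of $\ell$ and $M$, then there is a $\gamma$-tame sequence of $M$ sites.
\end{lemma}

\begin{lemma}\label{lem:short}
  The length of a $\gamma$-tame sequence is bounded in terms of $\ell$ and $\gamma$.
\end{lemma}

We first deduce the main results from them.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:h}]
  Lemmas~\ref{lem:exists} and~\ref{lem:short} together bound $n$ in terms of $\ell$, which proves Theorem~\ref{thm:h}. For Theorem~\ref{thm:main}, let $\mathcal{F}_\ell$ consist of $K_4$ and the $K_4$-free obstructions with no odd hole longer than $\ell$.
\end{proof}

Both lemmas use the following observations. A set of pairs $(w,a)$ that omits at least one letter at each site contains no $I(X)$, by the choice of the sites. All the transversals below are of this kind, so Lemma~\ref{lem:transversal} applies to them. It gives an independent set
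\[
  T=x+\sum_{w,a}\lambda_{w,a}\bigl(S(w,a)-x\bigr),\qquad\text{with}\quad \tau=\frac1r\Bigl(\sum_{w,a}\lambda_{w,a}-1\Bigr)>0 .
\]
Let $C$ be a basis row that misses all the sites used. If a mark $f$ of $C$ has letter $a(w)$ at $w$, then
\begin{equation}\label{eq:mark}
  f(T)=\sum_w\lambda_{w,a(w)}-\tau .
\end{equation}
Since $s_C(T)=0$, exactly one mark of $C$ is one on $T$. Taking $C=C_1$, we see that
\begin{equation}\label{eq:total}
  \text{one letter $c$ has total coefficient $\tau+1$, and every other letter has total coefficient $\tau$.}
\end{equation}

A \emph{pattern} is a sequence $(a_1,\lambda_1),\dots,(a_h,\lambda_h)$ with $h\le2\ell^2$, where each $a_i$ is a letter, each $\lambda_i$ is a ratio of two integers in $[\ell]$, and $\sum_i\lambda_i>1$. The number of patterns is bounded in terms of $\ell$. A tuple $(w_1,\dots,w_h)$ of distinct sites \emph{realizes} the pattern if $x+\sum_i\lambda_i(S(w_i,a_i)-x)$ is an independent set. By~\eqref{eq:total}, a realized pattern contains every letter. Moreover,
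\begin{equation}\label{eq:one}
  \text{if two realizations differ exactly in the $i$th site, then $\lambda_i=1$,}
\end{equation}
because the two independent sets differ by $\lambda_i$ times a nonzero $\{0,\pm1\}$ vector.

\subsection{Finding a tame sequence}

We first find one pattern that is realized at every node of a deep tree.

\begin{proposition}\label{prop:blowup}
  For every $D$, if $n$ is sufficiently large, there are a pattern, of length $h$ say, and distinct sites $w_\rho$, $\rho\in[h]^D$, with the following property. For a string $\sigma$, let $W_\sigma$ be the set of sites $w_\rho$ such that $\rho$ begins with $\sigma$. Then, for every $\sigma$ of length less than $D$, all tuples in $W_{\sigma1}\times\dots\times W_{\sigma h}$ realize the pattern.
\end{proposition}
\begin{proof}
  Take any $m$ sites, and choose a letter at each of them independently and uniformly. A constraint $K$ with $s_K(x)>0$ meets at most $\ell$ sites. By~\eqref{eq:average}, it has slack zero on all the chosen sets with probability at most $(1-1/r)^{m-\ell}$. There are at most $2n^\ell$ constraints. So for a suitable $m=O(\log n)$, some choice is a transversal. By Lemma~\ref{lem:transversal}, every set of $m$ sites contains a realization of some pattern.

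  We now use the substitution argument of~\cite{APS}. Let $\mathcal{R}_1$ and $\mathcal{R}_2$ be families of tuples of distinct elements of a set, and let the tuples in $\mathcal{R}_1$ have length $k$. Suppose that every $m_1$-subset contains a member of $\mathcal{R}_1$, and every $m_2$-subset contains a member of $\mathcal{R}_2$. By double counting, a subset of size $m_3=m_1^km_2$ contains at least
  \[
    \binom{m_3}{k}\Big/\binom{m_1}{k}\ge(m_3/m_1)^k=m_2m_3^{k-1}
  \]
  members of $\mathcal{R}_1$. For any prescribed coordinate, some $m_2$ of them agree in all the other coordinates. Their entries in the prescribed coordinate contain a member of $\mathcal{R}_2$. Thus every $m_3$-subset contains $k-1$ elements and a member of $\mathcal{R}_2$, each entry of which completes them to a member of $\mathcal{R}_1$ at that coordinate.

  Fix a pattern. Starting with its realizations, apply this step repeatedly, each time replacing a leaf of the tree built so far by $h$ children. We obtain an exponent $d=d(\ell,D)$ such that, for every $m'\ge2$, any set of $(m')^d$ sites contains either the required family for this pattern or $m'$ sites among which the pattern is not realized. Apply this to the patterns in turn. The number of sites exceeds any fixed power of $m$ when $n$ is large. So if the required family never appeared, we would end with $m$ sites realizing no pattern, a contradiction.
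\end{proof}

\begin{proposition}\label{prop:tree}
  For every $D\ge1$, if $n$ is sufficiently large, the leaves of the complete binary tree of depth $D$ can be labeled by distinct sites so that the following holds. For every basis row $C$, every internal node has a child such that the sites below this child that are missed by $C$ form a quiet set for $C$.
\end{proposition}
\begin{proof}
  Apply Proposition~\ref{prop:blowup} with depth $D'=D(2\ell^2+1)+1$. By~\eqref{eq:one}, all coefficients of the pattern are one. By~\eqref{eq:total}, the letter $c$ occurs at least twice, say $a_{i_0}=a_{i_1}=c$ with $i_0\ne i_1$.

  Fix a basis row $C$. Call a letter \emph{steady} on a set of sites if it belongs to the same mark of $C$ at all sites of the set that $C$ misses. Let $\sigma$ have length at most $D'-2$, so that every $W_{\sigma i}$ has a site missed by $C$. Choose such sites $w_i\in W_{\sigma i}$ arbitrarily, and let $T$ be the resulting independent set. Suppose that $a_i$ is not steady on $W_{\sigma i}$, and let $f$ be the mark with letter $a_i$ at $w_i$. Changing $w_i$ suitably decreases $f(T)$ by one. Hence $f$ is the unique mark that is one on $T$. This has two consequences.
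  \begin{enumerate}[(a)]
  \item There is at most one $i$ such that $a_i$ is not steady on $W_{\sigma i}$. Indeed, if $i$ and $i'$ were two, then the mark that is one on $T$ would be determined by $w_i$ and yet vary with $w_{i'}$.
  \item If $c$ is steady on $W_\sigma$, then $a_i$ is steady on $W_{\sigma i}$ for every $i$. Indeed, the mark with letter $c$ is one on $T$ by~\eqref{eq:mark} and~\eqref{eq:total}, so an exceptional $a_i$ would have to be $c$.
  \end{enumerate}
  Let $\kappa$ be the string $12\cdots h$, and let $\sigma$ have length at most $D'-h-2$. By (a), there is $\beta\in\{i_0,i_1\}$ such that $c$ is steady on $W_{\sigma\beta}$. Applying (b) $h$ times, we see that every letter is steady on $W_{\sigma\beta\kappa}$. It therefore suffices to label the leaf $(\beta_1,\dots,\beta_D)\in\{i_0,i_1\}^D$ by any site in $W_{\beta_1\kappa\beta_2\kappa\cdots\beta_D\kappa}$.
\end{proof}

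For the next step, a \emph{tree} is a finite rooted tree in which every internal node has a left child and a right child. A nonempty set of leaves spans a tree, obtained from the smallest subtree containing it by suppressing the nodes with one child. We call the set a \emph{copy} of that tree.

\begin{theorem}[Milliken~\cite{Milliken}; see {\cite[Theorem 1]{BP}}]\label{thm:ramsey}
  For all trees $L,L'$ and every number of colors, there is $D$ such that, however the copies of $L$ in the complete binary tree of depth $D$ are colored, there is a copy of $L'$ in which all copies of $L$ have the same color.
\end{theorem}

Let $L_k$ be the tree with $k$ leaves in which every left child is a leaf. Any $j$ leaves of $L_k$ form a copy of $L_j$. We write $L[L']$ for the tree obtained by replacing every leaf of $L$ with $L'$.

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
  Take a sufficiently deep tree from Proposition~\ref{prop:tree}. Consider sets of leaves that lie below pairwise incomparable nodes. For each basis row $C$, at most two of these sets are not quiet: one may contain the site met by $C$, and by Proposition~\ref{prop:tree} at most one of the others fails.

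  Let $k=2\ell+1$. A copy of $L_k[L_r]$ consists of $k$ \emph{groups} of $r$ sites. Let $w_{t,a}$ be the $a$th site of the $t$th group. We claim that the pairs $(w_{t,a},a)$ form a transversal. By Proposition~\ref{prop:count}(ii), the vertices of a constraint $K$ are covered by at most $\ell$ basis rows. Some group is quiet for all these rows, hence for $K$, and the claim follows from~\eqref{eq:quiet}. Lemma~\ref{lem:transversal} now gives an independent set
  \[
    T=x+\sum_{t,a}\lambda_{t,a}\bigl(S(w_{t,a},a)-x\bigr).
  \]
  Color the copy by one such array $(\lambda_{t,a})$. The number of colors is bounded. By Theorem~\ref{thm:ramsey}, there is a copy of $L_{2k-1}[L_M[L_r]]$ in which the same array works for all copies of $L_k[L_r]$. It has $2k-1$ \emph{branches}, each made of $M$ \emph{twigs} of $r$ sites. Let $Z$ be the sequence of the first sites of the $M$ twigs in the middle branch.

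  Let $f$ be a mark of a basis row $C$. We claim that the letter of $f$ cannot alternate between two letters $a\ne b$ along a subsequence of $2k+4$ sites of $Z$ missed by $C$. Suppose that it does. Split the subsequence into $k+2$ consecutive pairs, and keep $k$ pairs whose twigs are all quiet for $C$. In each pair, $f$ has letter $a$ throughout one twig and letter $b$ throughout the other. By~\eqref{eq:total}, each of $a$ and $b$ has a positive coefficient in some group.
  \begin{itemize}
  \item Case 1, there is $t$ with $\lambda_{t,a}>0$ and $\lambda_{t,b}>0$. Form the $t$th group by taking one site from each of the first $r$ pairs. As the other groups, use fixed twigs from $t-1$ earlier branches and $k-t$ later branches. Switching the site taken from the $a$th pair changes $f(T)$ by $\pm\lambda_{t,a}$. Switching in the $b$th pair changes it by $\pm\lambda_{t,b}$.
  \item Case 2, there is no such $t$. Then there are $t\ne t'$ with $\lambda_{t,a}>0=\lambda_{t,b}$ and $\lambda_{t',b}>0=\lambda_{t',a}$. As the groups, take one twig from each of the $k$ pairs. Switching the twig taken from the $t$th pair changes $f(T)$ by $\pm\lambda_{t,a}$. Switching in the $t'$th pair changes it by $\pm\lambda_{t',b}$.
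  \end{itemize}
  In both cases the two switches can be made independently, and their effects add up. So $f$ takes at least three values on independent sets, which is impossible.

  Thus, along the sites of $Z$ missed by $C$, the letter of $f$ changes at most $\binom r2(2k+2)$ times. Given a constraint $K$, cover its vertices by at most $\ell$ basis rows. Cut $Z$ on both sides of each site met by these rows, and wherever one of their marks changes its letter. The number of intervals is bounded in terms of $\ell$, and each is a single site or is quiet for $K$.
\end{proof}

\subsection{Tame sequences are short}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
  Let $m=10\ell^2\gamma$, and suppose that we have a sufficiently long $\gamma$-tame sequence. To each increasing tuple of $2m$ of its sites we assign a digraph on the letters. It has an arc $a\to b$, where $a\ne b$, if both halves of the tuple are quiet for some basis row, and a mark of this row has letter $a$ on the first half and letter $b$ on the second. The marks of such a row define a permutation of the letters, so every arc lies on a directed cycle. By Ramsey's theorem, there is a subsequence $Z$ of $4\gamma m+1$ sites such that
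  \begin{itemize}
  \item all increasing $2m$-tuples in $Z$ have the same digraph $\Pi$; and
  \item each pattern is realized by all increasing tuples in $Z$ of its length, or by none.
  \end{itemize}

  \medskip\noindent\emph{Step 1: every letter lies on a directed cycle of $\Pi$.}
  For a letter $a$, let $U$ be the set of vertices that belong to $S(w,a)$ for more than half of the sites $w\in Z$. It is an independent set. As $|Z|$ is odd, it contains exactly one end of each tight edge. So $U\in\A$, and since $U\ne x$, some basis row $C$ has $s_C(U)\ne0$. Cut $Z$ into at most $\gamma$ intervals for $C$. The intervals with at least $m$ sites are quiet, and together they contain more than half of $Z$. If $a$ belonged to the same mark of $C$ on all of them, then $U$ would agree on $V(C)$ with the corresponding state, and $s_C(U)=0$. Hence $a$ belongs to different marks on two of them. This gives an arc leaving $a$.

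  \medskip\noindent\emph{Step 2: a pattern realized along $Z$.}
  Assign the letters $1,\dots,r$ cyclically to the first $r\gamma$ sites of $Z$. For every constraint, some $r$ consecutive sites among them form a quiet set, so we have a transversal by~\eqref{eq:quiet}. Thus some pattern, with letters $a_1,\dots,a_h$, is realized by one increasing tuple, and hence by all. By~\eqref{eq:one} its coefficients are one. By~\eqref{eq:total}, one letter $c$ occurs $\tau+1$ times and every other letter occurs $\tau\ge1$ times.

  Let $\nu_a(i)$ be the number of occurrences of $a$ in $a_1,\dots,a_i$. For an arc $a\to b$ of $\Pi$, place the first $i$ sites of a realization in the first half of a $2m$-tuple and the rest in the second half. The mark that witnesses the arc is nonnegative, so~\eqref{eq:mark} gives
  \begin{equation}\label{eq:arc}
    \nu_a(i)\ge\nu_b(i)\quad\text{if } b\ne c,\qquad\qquad \nu_a(i)\ge\nu_c(i)-1\quad\text{if } b=c .
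  \end{equation}
  On a directed cycle avoiding $c$, all letters would have equal counts for every $i$, which is impossible. By Step 1, every letter thus lies on a directed cycle through $c$. Following this cycle, we get $\nu_c(i)-1\le\nu_a(i)\le\nu_c(i)$ for all $a$ and $i$. The pattern therefore begins with
  \[
    c,\ a_2,\ \dots,\ a_r,\ c,
  \]
  where $a_2,\dots,a_r$ are the other letters in some order. Put $p=a_2$ and $q=a_r$. They are different because $r\ge3$. By~\eqref{eq:arc} with $i=2$, an arc entering $p$ comes from $c$. By~\eqref{eq:arc} with $i=r-1$, an arc leaving $q$ goes to $c$. Hence $c\to p$ and $q\to c$ are arcs of $\Pi$.

  \medskip\noindent\emph{Step 3: the letters $p$ and $q$.}
  Let $Y_1,Y_2,Y_3$ be disjoint intervals of $Z$, in this order, each having at least $h$ sites and each quiet for a constraint $K$. We claim that, for $a\in\{p,q\}$,
  \begin{equation}\label{eq:between}
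    s_K(Y_1,a)=s_K(Y_3,a)=0\quad\Longrightarrow\quad s_K(Y_2,a)=0 .
  \end{equation}
  Suppose first that $K$ is not an odd hole. Write $\phi_i(b)=s_K(Y_i,b)$. A realization $(w_1,\dots,w_h)$ gives an independent set $T$ with
  \[
    s_K(T)=\sum_{t=1}^hs_K\bigl(S(w_t,a_t)\bigr)-\tau r\,s_K(x)\in\{0,1\}.
  \]
  Let $1\le i\le j\le k\le3$. For $a=p$, place $w_1$ in $Y_i$, $w_2$ in $Y_j$, and the remaining sites in $Y_k$. By~\eqref{eq:quiet},
  \[
    s_K(T)=\phi_i(c)+\phi_j(p)-\phi_k(p).
  \]
  The values for $(i,j,k)=(1,2,3)$ and $(1,1,2)$ differ by $2\phi_2(p)$, so the integer $\phi_2(p)$ is zero. For $a=q$, place $w_1,\dots,w_{r-1}$ in $Y_i$, $w_r$ in $Y_j$, and the remaining sites in $Y_k$. Then
  \[
    s_K(T)=-\phi_i(q)+\phi_j(q)+\phi_k(c).
  \]
  The values for $(1,2,3)$ and $(2,3,3)$ differ by $2\phi_2(q)$, so $\phi_2(q)=0$.

  Now let $K$ be an odd hole. By~\eqref{eq:hole}, exactly one of its edges $e$ has $s_e(Y_1,a)=1$, and exactly one has $s_e(Y_3,a)=1$. We have proved~\eqref{eq:between} for edges, so at most two have $s_e(Y_2,a)=1$. Their number is odd by~\eqref{eq:hole}. Hence it is one, and $s_K(Y_2,a)=0$.

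  \medskip\noindent\emph{Step 4: the contradiction.}
  Take five consecutive blocks $B_1,\dots,B_5$ of $2\ell^2\gamma$ sites each, with at least $m$ sites of $Z$ before and after them. Let $J$ consist of the pairs $(w,a)$ given by the following table.
  \[
    \begin{array}{c|ccccc}
      \text{site } w \text{ in} & B_1&B_2&B_3&B_4&B_5\\ \hline
      \text{letters } a & q&p&\text{all except $p$ and $q$}&q&p
    \end{array}
  \]
  We check that $J$ is a transversal. Let $s_K(x)>0$. Each block contains an interval of at least $2\ell^2\ge h$ sites that is quiet for $K$. By~\eqref{eq:quiet}, some letter $a$ gives positive slack on the interval in $B_3$. If $a\notin\{p,q\}$, we are done. Otherwise, by~\eqref{eq:between}, the letter $a$ gives positive slack in one of the two blocks assigned to it.

  Let $T$ be the independent set that Lemma~\ref{lem:transversal} gives for $J$, and let $\tau'>0$ be its value of $\tau$. Let $\mu_i$ be the sum of its coefficients over the block $B_i$. For any arc of $\Pi$ and any boundary between blocks, the $m$ sites on each side of the boundary form a $2m$-tuple that contains all five blocks. So some mark follows this arc at this boundary, and its row misses all the blocks. We use the arcs $q\to c$ and $c\to p$, an arc $p\to b$, and an arc $a\to q$; the last two exist by Step 1. They give four marks with the following letters, and~\eqref{eq:mark} gives their values on $T$.
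  \[
    \begin{array}{ccccc|c}
      B_1&B_2&B_3&B_4&B_5&\text{value on } T\\ \hline
      q&q&q&c&c&\mu_1-\tau'\\
      p&p&p&p&b&\mu_2-\tau'\\
      a&q&q&q&q&\mu_4-\tau'\\
      c&c&p&p&p&\mu_5-\tau'
    \end{array}
  \]
  All four values are nonnegative. Hence the total coefficients of $p$ and $q$, namely $\mu_2+\mu_5$ and $\mu_1+\mu_4$, are both at least $2\tau'$. This contradicts~\eqref{eq:total}, by which only one letter has total coefficient larger than $\tau'$.
\end{proof}

\section{Recognition}\label{sec:recognition}

The algorithm only has to look for the graphs in a finite list.

\begin{proof}[Proof of Theorem~\ref{thm:recognize}]
  We may assume that $\ell\ge3$. Let $d$ be the largest order of a graph in $\mathcal{F}_\ell$. We examine all sets of at most $d$ vertices of the input graph, and return ``no'' if and only if one of them induces a graph in $\mathcal{F}_\ell$. This is correct by Theorem~\ref{thm:main}, and it takes polynomial time because $d$ depends only on $\ell$. A $P_\ell$-free graph has no induced cycle longer than $\ell$.
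\end{proof}

Finally, we determine when a single forbidden induced subgraph leads to a finite list.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
  If every component of $H$ is a path, then every sufficiently long cycle contains $H$ as an induced subgraph, and Theorem~\ref{thm:main} applies.

  Otherwise, $H$ contains a cycle or an induced claw. It suffices to give, for every large $k$, an $H$-free t-imperfect graph whose induced subgraphs on at most $2k$ vertices are all t-perfect. Recall that contracting all edges at a vertex whose neighbors are pairwise nonadjacent preserves t-perfection~\cite{GS}. Hence a graph obtained from $K_4$ by replacing edges with paths of odd length is t-imperfect. If $H$ contains a cycle, replace every edge by a path of length $2k+1$. The result is $H$-free for large $k$, and its induced subgraphs on at most $2k$ vertices are forests. If $H$ contains an induced claw, replace just one edge by such a path. The result is claw-free, and its induced subgraphs on at most $2k$ vertices are chordal and $K_4$-free. In both cases these small subgraphs are perfect and $K_4$-free, hence t-perfect.
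\end{proof}

\end{document}
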